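\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\On}{\mathcal O_n}
\newcommand{\Sn}{\mathcal S_n}

\title{The Graph Criterion for Automorphisms\\ of the Diagonal of the Cuntz Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the criterion of Conti, Hong and Szyma\'nski: a polynomial
endomorphism $\lambda_u$ of the Cuntz algebra restricts to an automorphism of the diagonal
exactly when a certain finite graph has no closed paths. The graph depends on how $u$ is
written as a sum of words, and it is shown that both implications can fail if this choice is
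unrestricted. The criterion is proved for every polynomial unitary $u$, with the original
graph and an explicit choice of presentation. A variant valid for all presentations is
also obtained.
\end{abstract}

\noindent{\bf MSC 2020}: Primary 46L40, Secondary 37B10

\section{Introduction}

Take a finite list of pairs $(\alpha,\beta)$ of non-empty words in the letters
$1,\ldots,n$, such that each infinite word begins with exactly one $\alpha$ and with exactly
one $\beta$. Given a finite word which begins with some $\alpha$, replace that prefix by the
matching $\beta$ and then erase the first letter. Repeat this for as long as possible. Does
the process halt on every input? It is enough to test the words $\alpha$ themselves. Indeed,
a letter appended to an input is carried along untouched until the old computation halts,
and at that moment it can do no more than complete one of the words $\alpha$. This
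observation is the basis of the present note.

The list also defines a unitary $u=\sum S_\alpha S_\beta^*$ in the Cuntz algebra $\On$,
\cite{Cun1}, and hence an endomorphism $\lambda_u$ which maps the diagonal $\D_n$ into
itself. The invertible endomorphisms of this kind form the Weyl group of $\On$,
\cite{Cun2,CS}, and they all satisfy $\lambda_u(\D_n)=\D_n$. Conti, Hong and Szyma\'nski
attached to the list a finite directed graph $\Gamma_u$. Their Theorem 3.7 in \cite{CHS}
says that $\lambda_u(\D_n)=\D_n$ if and only if $\Gamma_u$ has no closed paths.

This statement needs a correction. One unitary has many presentations
$\sum S_\alpha S_\beta^*$, and no restriction on the choice is made in \cite{CHS}. In that
generality both implications are false, see Examples \ref{first} and \ref{second}. The
reason is that formula (5) of \cite{CHS}, which links the graph to $u$, holds only for the
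presentations called Markov below. We prove the criterion for all Markov presentations, and
also for an explicit refinement of an arbitrary presentation. Thus it applies to every $u$,
remains algorithmic, and requires no change in the construction of the graph.

The argument in \cite{CHS} consists of a reduction to words of bounded length by means of a
minimal counterexample, an expansion over paths in the graph, and a case analysis with a
further induction. The closest later work is that of Johansen, S{\o}rensen and Szyma\'nski,
\cite{JSS}, in the wider setting of graph algebras. They take the choice of presentation
into account, by designing a splitting algorithm and proving that it ends either with an
obstruction or with a coding graph without negative edges (our Markov condition). Their
criterion is then expressed by synchronization of a labelling. Here the Markov case follows
from the observation above, with no preliminary reduction and no analysis of paths. The
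general case needs one further use of the pigeonhole principle, in place of the splitting
algorithm.

Some of the ingredients are known. The maps $a_i$ used below appear in
\cite[Section 3.4]{CS2}. Lemma \ref{range} is a form of the stabilization criterion going
back to \cite{Cun2}, cf.\ \cite[Proposition 3.2]{CHS}. Lemma \ref{letter} sharpens
\cite[Lemma 3.4]{CHS}, whose proof also exploits letters left untouched at the end of a
word. Lemma \ref{bound} adapts the classical argument for detecting loops of a deterministic
pushdown automaton, cf.\ \cite{GG}. All three lemmas are proved in full.

Section 2 fixes the notation. Section 3 contains the proof of the criterion, Theorem
\ref{main}, and its variant for arbitrary presentations, Corollary \ref{exact}. The two
counterexamples are given in section 4.

\section{Notation and preliminaries}

Let $n\geq2$. We write $W_n$ for the set of finite words in $1,\ldots,n$, including the empty
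one, and $W_n^k$ for the set of words of length $k$. The notation $\mu\prec\nu$ means that
$\mu$ is a prefix of $\nu$, possibly equal to $\nu$. Erasing the first letter of $\mu$ gives
$\tilde\mu$.

The simple $C^*$-algebra $\On$ is generated by isometries $S_1,\ldots,S_n$ with
$\sum_iS_iS_i^*=1$, \cite{Cun1}. For $\mu=i_1\cdots i_k$ put $S_\mu=S_{i_1}\cdots S_{i_k}$ and
$P_\mu=S_\mu S_\mu^*$. Let $\D_n^k$ be the span of $\{P_\mu:\mu\in W_n^k\}$. The diagonal
$\D_n$ is the closure of $\bigcup_k\D_n^k$. It is the algebra of continuous functions on the
space of infinite words, so each of its projections lies in some $\D_n^k$.

A {\em presentation} is a finite set $\J$ of pairs $(\alpha,\beta)$ of non-empty words such
that $\sum_{\J}P_\alpha=1=\sum_{\J}P_\beta$. It presents the unitary
$u=\sum_{\J}S_\alpha S_\beta^*$, and $\Sn$ is the group of all such unitaries. We denote by
$\J_1$ the set of first entries, by $r$ the number of pairs, and by $\ell'$ the greatest
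length of a word occurring in $\J$. For $N\geq\ell'$, the same unitary is presented by
$$ \J^{(N)}=\{(\alpha\mu,\beta\mu):(\alpha,\beta)\in\J,\ |\alpha\mu|=N\}. $$
We call $\J$ {\em Markov} if there is no $(\alpha,\beta)\in\J$ for which $\tilde\beta$ has a
proper prefix in $\J_1$.

The formula $\lambda_u(S_i)=uS_i$ defines an injective unital $*$-endomorphism of $\On$. Since
$u^*P_{\alpha\mu}u=P_{\beta\mu}$ for $(\alpha,\beta)\in\J$, the unitary $u$ normalizes $\D_n$.
Hence $\lambda_u(\D_n)\subseteq\D_n$, and $\lambda_u|_{\D_n}$ is an automorphism precisely
when $\lambda_u(\D_n)=\D_n$.

A word $\delta$ is {\em terminal} if it has no prefix in $\J_1$. In that case $P_\delta$ is a
sum of projections $P_\alpha$, $\alpha\in\J_1$. On the non-terminal words we define
$$ T(\alpha\mu)=\tilde\beta\mu, \qquad (\alpha,\beta)\in\J,\ \mu\in W_n. $$
The {\em $T$-orbit} of $\gamma$ is the sequence $\gamma,T\gamma,T^2\gamma,\ldots$, continued
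for as long as it is defined. It {\em halts} if it reaches a terminal word.

\section{The automorphisms of the diagonal}

Throughout this section, $\J$ is an arbitrary presentation of $u\in\Sn$. For $x\in\D_n$ and
$\nu\in W_n$ put
$$ a_\nu(x)=\lambda_u(S_\nu)^*x\lambda_u(S_\nu). $$
Then $a_i(x)=S_i^*u^*xuS_i$ and $a_{\nu i}=a_i\circ a_\nu$, so these maps are unital
$*$-endomorphisms of $\D_n$. For $(\alpha,\beta)\in\J$, the projection
$a_i(P_{\alpha\mu})=S_i^*P_{\beta\mu}S_i$ equals $P_{\tilde\beta\mu}$ if $\beta$ begins with
$i$, and $0$ otherwise. Thus, whenever $T^k\gamma$ is defined,
\begin{equation}\label{orbit}
a_\nu(P_\gamma)=P_{T^k\gamma}\ \text{ for one }\nu\in W_n^k,\qquad
a_\nu(P_\gamma)=0\ \text{ for all other }\nu\in W_n^k.
\end{equation}
The projections $\lambda_u(P_\nu)$, $\nu\in W_n^k$, lie in $\D_n$ and add up to $1$, so
\begin{equation}\label{expand}
x=\sum_{\nu\in W_n^k}\lambda_u(S_\nu)\,a_\nu(x)\,\lambda_u(S_\nu)^*,\qquad x\in\D_n.
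\end{equation}

\begin{lemma}\label{range}
A projection $p\in\D_n$ lies in $\lambda_u(\D_n)$ if and only if $a_\nu(p)\in\{0,1\}$ for all
sufficiently long words $\nu$.
\end{lemma}
\begin{proof}
If $p=\lambda_u(q)$ with $q\in\D_n$, then $q$ is a projection in some $\D_n^k$, and
$a_\nu(p)=\lambda_u(S_\nu^*qS_\nu)\in\{0,1\}$ for $|\nu|\geq k$. The converse follows from
(\ref{expand}).
\end{proof}

\begin{lemma}\label{letter}
If $P_\alpha\in\lambda_u(\D_n)$ for all $\alpha\in\J_1$, then every $T$-orbit halts and
$\lambda_u(\D_n)=\D_n$.
\end{lemma}
\begin{proof}
A non-terminal word is non-empty, so its projection is neither $0$ nor $1$. By (\ref{orbit})
and Lemma \ref{range}, the orbit of each $\alpha\in\J_1$ therefore halts. For general words
we use induction on length, the empty word being terminal. If $T^k\gamma=\delta$ is terminal
and $i$ is a letter, then $T^k(\gamma i)=\delta i$. This word either is terminal or belongs
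to $\J_1$, so the orbit of $\gamma i$ halts as well.

Now let $\gamma$ be any word, and let $\delta$ be the last word of its orbit. Being a sum of
projections $P_\alpha$, the projection $P_\delta$ equals $\lambda_u(q)$ for some $q\in\D_n$.
By (\ref{orbit}) and (\ref{expand}), $P_\gamma=\lambda_u(S_\nu qS_\nu^*)$ for some $\nu$.
\end{proof}

We now recall the {\bf graph} of \cite{CHS}. Let $\K$ be a presentation of $u$, and let $\B$
be the span of $\{P_\alpha:\alpha\in\K_1\}$. For a projection $p\in\B$, let $b_i(p)$ be the
smallest projection of $\B$ dominating $a_i(p)$. Put $b_{\nu i}=b_i\circ b_\nu$, starting from
the identity map for the empty word. The vertices of $\Gamma_u(\K)$ are $1$ and the non-zero
projections $b_\nu(P_\alpha)$, where $\alpha\in\K_1$ and $\nu\in W_n$. There is an edge
labelled $i$ from $p$ to $b_i(p)$ whenever $p\neq1$ and $b_i(p)\neq0$.

In \cite{CHS}, the vertex $\sum_{\alpha\in A}P_\alpha$ is written as the subset $A$ of
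$\K_1$, except that $1$ is written as $\emptyset$. The initial step of the construction given
there computes $b_i(P_\alpha)$, and the inductive step expresses the fact that $b_i$ preserves
suprema.

\begin{example}
For $u=S_1S_{22}^*+P_{21}+S_{22}S_1^*$, the edges are
$$ P_{21}\xrightarrow{2}P_1,\quad P_1\xrightarrow{2}P_2,\quad P_2\xrightarrow{2}P_1,\quad
P_2\xrightarrow{1}1,\quad P_{22}\xrightarrow{1}1. $$
This is the graph drawn in \cite[Example 3.5]{CHS}. The presentation is Markov.
\end{example}

Call a projection $p\in\B$ {\em transient} if $b_\nu(p)\in\{0,1\}$ for all sufficiently long
$\nu$. The graph is finite and each $b_i$ fixes $0$ and $1$. Hence there are no closed paths
exactly when all $P_\alpha$, $\alpha\in\K_1$, are transient. Since each $b_\nu$ preserves
suprema, orthogonal sums of transient projections are transient. Thus
\begin{equation}\label{transient}
\Gamma_u(\K)\text{ has no closed paths}\iff\text{all projections of $\B$ are transient.}
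\end{equation}

Nothing more is needed for Markov presentations. To treat $\K=\J^{(N)}$, where $\B=\D_n^N$,
let $T_N\gamma$ be the word $T\gamma$ with all letters after the $N$-th erased. For this $\K$
and $|\gamma|\leq N$, formula (\ref{orbit}) holds with $b_\nu$ and $T_N$ in place of $a_\nu$
and $T$. Also, if $\gamma$ is non-terminal and $\gamma\prec\gamma'$, then $\gamma'$ is
non-terminal and
\begin{equation}\label{monotone}
T_N\gamma\prec T_N\gamma'\prec T\gamma'.
\end{equation}
In particular, if the $T$-orbit of a word halts then so does its $T_N$-orbit.

\begin{lemma}\label{bound}
Let $N\geq r\ell'$, and suppose that the $T_N$-orbit of each $\alpha\in\J_1$ halts. Then
$a_\nu(P_\alpha)\in\D_n^N$ for all $\alpha\in\J_1$ and $\nu\in W_n$.
\end{lemma}
\begin{proof}
Consider the span of the projections $P_\gamma$, with $\gamma$ running through the $T$-orbits
of the elements of $\J_1$. Terminal words may be omitted without changing this span, so by
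(\ref{orbit}) it is invariant under each $a_i$. It thus suffices to show that these orbits
contain no word longer than $N$.

Suppose that $\gamma_m$ is the first word longer than $N$ in such an orbit
$\gamma_0,\gamma_1,\ldots$. For $k<m$ write $\gamma_k=\alpha_k\mu_k$ with $\alpha_k\in\J_1$,
so that $\mu_0$ is empty. For $j=0,\ldots,r$, let $k_j$ be the largest $k<m$ with
$|\mu_k|\leq j\ell'$. If $j<r$ then $|\gamma_{k_j+1}|\leq(j+1)\ell'\leq N$, whence $k_j+1<m$
and $k_{j+1}>k_j$. Among these $r+1$ distinct indices there are $s<t$ with
$\alpha_s=\alpha_t$.

By the maximality of $s$, we have $|\mu_k|\geq|\mu_s|$ for $s\leq k\leq t$. So the suffix
$\mu_s$ is never touched in this interval, that is,
$$ \gamma_k=T^{k-s}(\alpha_s)\,\mu_s\quad\text{and}\quad\alpha_k\prec T^{k-s}(\alpha_s),
\qquad s\leq k\leq t. $$
None of these words is longer than $N$, and hence $\alpha_s\prec T_N^{t-s}(\alpha_s)$. By
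(\ref{monotone}), $T_N^{t-s}$ is defined on every word beginning with $\alpha_s$ and takes it
to another such word. So the $T_N$-orbit of $\alpha_s$ does not halt, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $u\in\Sn$ and let $\J$ be any presentation of $u$. Suppose that either
\begin{enumerate}
\item $\J$ is Markov and $\K=\J$, or
\item $\K=\J^{(N)}$ with $N\geq r\ell'$.
\end{enumerate}
Then $\lambda_u$ restricts to an automorphism of $\D_n$ if and only if $\Gamma_u(\K)$ has no
closed directed paths.
\end{theorem}
\begin{proof}
Ad 1. Each $\tilde\beta$ is terminal or belongs to $\J_1$, so $a_i(\B)\subseteq\B$ and $b_i$
agrees with $a_i$. By Lemma \ref{range} and (\ref{transient}), the graph has no closed paths
if and only if $\B\subseteq\lambda_u(\D_n)$. By Lemma \ref{letter}, this is equivalent to
$\lambda_u(\D_n)=\D_n$.

\smallskip
Ad 2. Here $\B=\D_n^N$, so the conclusion of Lemma \ref{bound} implies
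\begin{equation}\label{agree}
b_\nu(P_\alpha)=a_\nu(P_\alpha),\qquad\alpha\in\J_1,\ \nu\in W_n.
\end{equation}

Suppose that there are no closed paths. Then each $P_\alpha$, $\alpha\in\J_1$, is transient,
so the $T_N$-orbit of $\alpha$ halts by the truncated form of (\ref{orbit}). Hence
(\ref{agree}) holds, and Lemmas \ref{range} and \ref{letter} give $\lambda_u(\D_n)=\D_n$.

Conversely, let $\lambda_u(\D_n)=\D_n$. By Lemma \ref{letter} all $T$-orbits halt, and hence
so do all $T_N$-orbits. Thus (\ref{agree}) holds again, and by Lemma \ref{range} each
$P_\alpha$, $\alpha\in\J_1$, is transient. Therefore $P_\delta$ is transient for each terminal
$\delta$. The $T_N$-orbit of any $\gamma\in W_n^N$ ends in such a $\delta$, so $P_\gamma$ is
transient by the truncated form of (\ref{orbit}). Hence there are no closed paths.
\end{proof}

One may also keep the presentation and modify the graph. Let $G_u(\J)$ be defined like
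$\Gamma_u(\J)$, with $a_i$ in place of $b_i$. The two graphs coincide when $\J$ is Markov.

\begin{corollary}\label{exact}
For every presentation $\J$ of $u\in\Sn$, we have $\lambda_u(\D_n)=\D_n$ if and only if
$G_u(\J)$ is finite and has no closed paths. In that case all its vertices lie in
$\D_n^{r\ell'}$, so the condition can be decided in finitely many steps.
\end{corollary}
\begin{proof}
The graph is finite and has no closed paths exactly when $a_\nu(P_\alpha)\in\{0,1\}$ for all
$\alpha\in\J_1$ and all sufficiently long $\nu$. So the equivalence follows from Lemmas
\ref{range} and \ref{letter}, and the bound from Lemmas \ref{letter} and \ref{bound}.
\end{proof}

\section{The dependence on the presentation}

The following examples, both with $n=2$, show that neither implication of Theorem \ref{main}
holds for an unrestricted $\K$. In each of them $\K=\J$ is the displayed presentation, a
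summand $P_\alpha$ standing for the pair $(\alpha,\alpha)$.

\begin{example}\label{first}
Let
$$ u=S_{11}S_{1211}^*+S_{1211}S_{11}^*+P_{1212}+P_{122}+P_2. $$
Each of $P_{11}$, $P_{1212}$ and $P_{122}$ emits a single edge, which is labelled $1$ and ends
at $P_2$. The remaining edges of $\Gamma_u(\J)$ are
$$ P_2\xrightarrow{2}1,\qquad P_{1211}\xrightarrow{1}P_1\xrightarrow{1}1. $$
So there are no closed paths. However, $a_1(P_{11})=P_{211}$ and $a_2(P_{211})=P_{11}$, and
thus $P_{11}\notin\lambda_u(\D_2)$ by Lemma \ref{range}.
\end{example}

\begin{example}\label{second}
Let
$$ u=S_{11}S_{2212}^*+S_{12}S_1^*+P_{21}+S_{221}S_{2211}^*+P_{222}. $$
We have $a_2(P_{21})=P_1$ and $a_2(P_1)=P_{212}\leq P_{21}$, so $\Gamma_u(\J)$ contains the
closed path
$$ P_{21}\xrightarrow{2}P_1\xrightarrow{2}P_{21}. $$
On the other hand, $\lambda_u$ sends $S_1,S_{21},S_{221},S_{2221},S_{22221}$ to
$S_{12},S_{212},S_{11},S_{211},S_{221}$, respectively. Hence $\lambda_u(\D_2)$ contains
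$P_{11}$, $P_{12}$, $P_{21}=P_{211}+P_{212}$ and $P_{221}$, and therefore also the complement
$P_{222}$ of their sum. By Lemma \ref{letter}, $\lambda_u$ restricts to an automorphism of
$\D_2$.
\end{example}

\begin{thebibliography}{9}

\bibitem{CHS} R. Conti, J. H. Hong and W. Szyma\'nski,
{\em The Weyl group of the Cuntz algebra}, Adv. Math. {\bf 231} (2012), 3147--3161.
Numbering refers to arXiv:1110.4476.

\bibitem{CS} R. Conti and W. Szyma\'nski,
{\em Labeled trees and localized automorphisms of the Cuntz algebras},
Trans. Amer. Math. Soc. {\bf 363} (2011), 5847--5870.

\bibitem{CS2} R. Conti and W. Szyma\'nski,
{\em Automorphisms of the Cuntz algebras}, arXiv:1108.0860.

\bibitem{Cun1} J. Cuntz, {\em Simple $C^*$-algebras generated by isometries},
Comm. Math. Phys. {\bf 57} (1977), 173--185.

\bibitem{Cun2} J. Cuntz, {\em Automorphisms of certain simple $C^*$-algebras},
in Quantum Fields -- Algebras, Processes (L. Streit, ed.), Springer, 1980, 187--196.

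\bibitem{GG} S. Ginsburg and S. A. Greibach, {\em Deterministic context free languages},
Information and Control {\bf 9} (1966), 620--648.

\bibitem{JSS} R. Johansen, A. P. W. S{\o}rensen and W. Szyma\'nski,
{\em The polynomial endomorphisms of graph algebras},
Groups Geom. Dyn. {\bf 14} (2020), 1043--1075.

\end{thebibliography}

\end{document}
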